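\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[An optimal regularity lemma for $L_p$ regular matrices]{Optimal parameters in the algorithmic regularity lemma for $L_p$ regular sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants in the exponents, both the scale $\eta$ and the number of rectangles in the algorithmic regularity lemma for $(C,\eta,p)$-regular matrices. Set $L=\frac{p}{p-1}\ln C$. Relative error $\ee$ is achieved in polynomial time with $\exp(O(L/\ee^2))$ rectangles, as soon as $\ln(1/\eta)$ is a large multiple of $1+L/\ee+L/(p\ee^2)$. The condition on $\eta$ is optimal for every $C>1$, and the number of rectangles is optimal for every $C\ge2$. In particular, for $L_\infty$ regular matrices the right scale is $C^{-\Theta(1/\ee)}$, which is far larger than the parts of the partition.
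\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The weak regularity lemma of Frieze and Kannan \cite{FK} approximates a dense matrix, in the cut norm, by a matrix which is constant on a bounded number of rectangles. For a sparse matrix the error has to be small relative to the density, and this requires a hypothesis which excludes dense spots down to some scale $\eta$. Algorithms were given by Coja-Oghlan, Cooper and Frieze \cite{CCF} for $(C,\eta)$-bounded matrices, and by Karageorgos and Brazitikos \cite{KB} for the $L_p$ regular matrices of Borgs, Chayes, Cohn and Zhao \cite{BCCZ}.

Two quantities measure the strength of such a result. The scale $\eta$ decides to which matrices it applies, and the number of rectangles decides how simple the approximation is. In this paper we find the optimal order of both.

\subsubsection{ \ }

We first fix notation. The uniform probability measures on $[n_1]$, $[n_2]$ and $[n_1]\times[n_2]$ are denoted by $\mu_1,\mu_2$ and $\mu$. Integrals and $L_p$ norms always refer to the uniform probability measure. A \emph{rectangle} is a set $S\times T$, and a \emph{partition} is a partition of $[n_1]\times[n_2]$ into nonempty rectangles. A partition is a \emph{grid} if it is the product of a partition of the rows and a partition of the columns into \emph{classes}.

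For a partition $\cP$ let $\iota(\cP)$ be the least measure of a side of a member of $\cP$. For a real matrix $h$ let $h_\cP$ be its conditional expectation with respect to $\cP$. We use the normalized cut norm
\[ \cut{h}=\max_{S,T}\Big|\int_{S\times T}h\,d\mu\Big|. \]
Thus $\cut f=\|f\|_{L_1}$ is the density of a $\{0,1\}$ matrix $f$, and we always assume that it is nonzero. We say that $\cP$ \emph{$\ee$-approximates} $f$ if
\[ \cut{f-f_\cP}\le\ee\,\cut f. \]

\subsubsection{ \ }

The matrices under study are the following.

\begin{defn}[\cite{BCCZ,KB}]
Let $0<\eta\le1$, $C\ge 1$ and $1<p\le\infty$. A matrix $f\colon[n_1]\times[n_2]\to\{0,1\}$ is \emph{$(C,\eta,p)$-regular} if $\|f_\cP\|_{L_p}\le C\|f\|_{L_1}$ for all partitions $\cP$ with $\iota(\cP)\ge\eta$.
\end{defn}

The condition gets weaker as $C$ or $\eta$ grows, so we may restrict attention to $C>1$. Throughout the paper $q$ is the conjugate exponent of $p$, and
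\begin{equation}\label{e:par}
L=q\ln C,\qquad \kappa=\frac{L}{\ee}+\frac{L}{p\,\ee^2},\qquad \tau=\frac{L}{\ee^2},
\end{equation}
with $q=1$ and $1/p=0$ when $p=\infty$. Since $\|f\|_{L_p}=\|f\|_{L_1}^{1/p}$, a matrix of density at least $e^{-L}$ is $(C,\eta,p)$-regular for every $\eta$.

\subsection{The main results}

Our regularity lemma reads as follows.

\begin{thm}\label{t:main}
There exist an absolute constant $a\ge1$, a deterministic algorithm and a polynomial $\Pi_0$ with the following property. Let $0<\ee<1/2$, $C>1$ and $1<p\le\infty$, and let $0<\eta\le\frac18e^{-a\kappa}$. Given
\begin{itemize}
\item[$\mathtt{INP}$:] the number $\ee$ and a $(C,\eta,p)$-regular matrix $f\colon[n_1]\times[n_2]\to\{0,1\}$,
\end{itemize}
the algorithm returns
\begin{itemize}
\item[$\mathtt{OUT}$:] a grid $\cP$ which $\ee$-approximates $f$, with $|\cP|\le e^{a\tau}$ and $\iota(\cP)\ge a^{-1}\ee\,e^{-a\tau}$.
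\end{itemize}
Its running time is at most $\Pi_0(n_1n_2)$, whatever the values of $\ee$, $C$ and $p$.
\end{thm}

Here comparisons with $\ee$ have unit cost. A randomized version runs in time nearly linear in $n_1+n_2$; see Theorem \ref{t:fast}. The next result shows that neither $\kappa$ nor $\tau$ can be reduced.

\begin{thm}\label{t:low}
There exists an absolute constant $c>0$ such that the following hold for all $0<\ee\le c$, $C>1$ and $1<p\le\infty$.
\begin{itemize}
\item[(a)] If $e^{-c\kappa}\le\eta\le1$, then for every $M$ there is a $(C,\eta,p)$-regular matrix $f$ such that $\cut{f-g}>\ee\cut f$ for every real matrix $g$ of rank at most $M$. In particular, no partition with at most $M$ members $\ee$-approximates $f$.
\item[(b)] If $L\ge\ln2$ $($for instance, if $C\ge2)$, then there is a matrix $f$, which is $(C,\eta,p)$-regular for every $\eta$, such that every partition which $\ee$-approximates $f$ has at least $e^{c\tau}$ members.
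\end{itemize}
\end{thm}

In the range left out of part (b), the number of rectangles obeys a different law.

\begin{thm}\label{t:small}
There exist absolute constants $a',c'>0$ with the following property. Let $C>1$ and $1<p\le\infty$ be such that $L<\ln 2$, let $0<\ee\le c'L$, and set
\[ \tau_0=\frac1{\ee^2}\Big(\frac Lp+L^2\ln\frac eL\Big). \]
If $\eta\le\frac18e^{-a'\tau_0}$, then Theorem \ref{t:main} applies and its output satisfies $|\cP|\le e^{a'\tau_0}$. Conversely, for every $0<\eta\le1$ there is a $(C,\eta,p)$-regular matrix which is $\ee$-approximated by no partition with fewer than $e^{c'\tau_0}$ members.
\end{thm}

When $L<\ln 2$ and $p$ is large, we do not claim that the optimal scale and the optimal size can be attained simultaneously.

Theorem \ref{t:main} strengthens \cite[Theorem 1.3]{KB}. That result gives $4^{t}$ rectangles in time $t4^t\,(n_1n_2)^{O(1)}$, where $t$ is of order $qC^2/\ee^2$, and it requires $\eta$ to be doubly exponentially small in $t$. It also includes the conclusion $\iota(\cP)\ge\eta$. If one insists on this conclusion, then for $L\ge\ln2$ and $\ee\le c$ our theorems show that the optimal scale is $e^{-\Theta(\tau)}$, because $|\cP|\le\iota(\cP)^{-2}$.

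The closest later results use entropy in place of energy; see Pascadi \cite[Appendix C]{Pa} and Mehrdad \cite[Theorem 3.2]{Me}. Combined with Jensen's inequality, Mehrdad's argument gives $e^{O((1+L)/\ee^2)}$ parts when $\ln(1/\eta)$ is a large multiple of $(1+L)/\ee^2$. Thus, for $L\ge \ln 2$ and such small $\eta$, the upper bound on $|\cP|$ is not new. Other algorithmic versions are due to Bodwin and Vempala \cite{BV} for $p\ge2$, and to Ivan and Vladu \cite{IV} for dense matrices. For vertex partitions of dense graphs, the lower bound $2^{\Omega(\ee^{-2})}$ was proved by Conlon and Fox \cite{CF}. Theorem \ref{t:low}(b) allows arbitrary rectangles and captures the dependence on $C$ and $p$.

The increment arguments in \cite{BCCZ,CCF,KB,Me} use regularity at the scale of the partitions they construct, so $\eta$ is at least exponentially small in $\ee^{-2}$. We use it on much coarser random grids instead. For $p=\infty$ this is what permits $\eta=\frac18C^{-O(1/\ee)}$. By Theorem \ref{t:low}(a), no such saving in the power of $\ee$ is possible for a fixed finite $p$.

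\subsection{Organization of the paper}

Section 2 collects known results, and Section 3 turns regularity into an inequality for exponential moments. Theorems \ref{t:main}, \ref{t:low} and \ref{t:small} are proved in Sections 4, 5 and 6. Section 7 contains the randomized algorithm and an application to MAX-CSP.

\section{Background material}

\subsection{Exponential moments}

If $d_1,\dots,d_N$ are martingale differences with mean zero and $|d_i|\le1$, then the Azuma--Hoeffding inequality states that
\begin{equation}\label{e:az}
\E\, e^{s(d_1+\dots+d_N)}\le e^{s^2N/2}\qquad(s\in\mathbb R).
\end{equation}
The same bound holds for $d_i=Z_i-\E Z_i$, where the $Z_i$ are independent random signs with arbitrary means. For $s\ge0$ we have
\begin{equation}\label{e:J}
s\tanh s-\ln\cosh s=\int_0^s\frac{t\,dt}{\cosh^2t}\le\frac{s^2}2.
\end{equation}
So the derivative of $s^{-1}\ln\cosh s$ is at most $1/2$, and hence
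\begin{equation}\label{e:cosh}
(\cosh rs)^{1/r}\le e^{(r-1)s^2/2}\cosh s\qquad(r\ge1).
\end{equation}
We also note that $3s/4\le\tanh s\le s$ for $0\le s\le1$.

\subsection{Approximating the cut norm}

The following is due to Alon and Naor \cite{AN}.

\begin{prop}\label{p:AN}
There exist a constant $a_0>0$ and a deterministic polynomial time algorithm which, given a rational matrix $h$, finds a rectangle $A$ with $|\int_Ah\,d\mu|\ge a_0\cut h$.
\end{prop}

We may and do assume that $a_0\le1/32$.

\subsection{Entropy}

We write $D(\pi\|\pi')$ for relative entropy and $I(X;Y)$ for mutual information, with natural logarithms. We use their chain rules and Pinsker's inequality $D(\pi\|\pi')\ge\frac12\|\pi-\pi'\|_1^2$. If $(X,Y)$ has law $\pi$ and $\pi'$ is a product measure, then $I(X;Y)\le D(\pi\|\pi')$. A \emph{probability density} is a function $g\ge0$ with $\int g\,d\mu=1$. Its entropy $\Ent(g)=\int g\ln g\,d\mu$ satisfies
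\begin{equation}\label{e:DV}
\Ent(g)\ge\int gh\,d\mu-\ln\int e^h\,d\mu\quad\text{for every real function }h.
\end{equation}

\subsection{The noisy cube}

Let $\Omega=\{-1,1\}^d$. For $\theta\ge0$ define a probability density on $\Omega\times\Omega$ by
\[ w_\theta(x,y)=\frac{e^{\theta Z(x,y)}}{\cosh^d\theta},\qquad Z(x,y)=\sum_{i=1}^dx_iy_i. \]
Under $w_\theta\,d\mu$ the pairs $(x_i,y_i)$ are independent pairs of uniform signs with correlation $\rho=\tanh\theta$. Write $(u\otimes v)(x,y)=u(x)v(y)$. For $u,v\ge0$, the hypercontractive inequality and Borell's reverse inequality (see \cite[Chapter 10]{OD} and \cite{MORSS}) state that
\[ \|u\|_{L_{1-\rho}}\|v\|_{L_{1-\rho}}\le\int(u\otimes v)\,w_\theta\,d\mu\le\|u\|_{L_{1+\rho}}\|v\|_{L_{1+\rho}}. \]
In particular, if $F=u\otimes v$ with $u,v\colon\Omega\to[0,1]$, then
\begin{equation}\label{e:hyp}
\Big(\int F\,d\mu\Big)^{1/(1-\rho)}\le\int Fw_\theta\,d\mu\le\Big(\int F\,d\mu\Big)^{1/(1+\rho)}.
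\end{equation}

\section{Preparatory Lemmas}

In this section $f$ is a $(C,\eta,p)$-regular matrix with $C>1$, and $w=f/\|f\|_{L_1}$. Let $\cK$ be the convex hull of the matrices $u\otimes v$ with $u\colon[n_1]\to[-1,1]$ and $v\colon[n_2]\to[-1,1]$. We start with a rounding lemma which produces random partitions without small classes.

\begin{lem}\label{l:round}
Let $J$ be a finite set and $\gamma>0$. For every $x\in[n]$ let $\pi_x$ be a probability measure on $J$ which gives mass at least $\gamma$ to each point. Then there is a random map $\xi\colon[n]\to J$ such that $\xi(x)$ has law $\pi_x$ for every $x$, and every nonempty fibre of $\xi$ always has at least $\gamma n/2$ elements.
\end{lem}

\begin{proof}
Consider the polytope of nonnegative arrays $z$ on $[n]\times J$ with $\sum_jz(x,j)=1$ for all $x$ and $\sum_xz(x,j)\ge\lfloor\gamma n\rfloor$ for all $j$. Its vertices are integral, since the incidence matrix of a bipartite graph is totally unimodular. Thus they represent maps $[n]\to J$. The array $(\pi_x(j))$ lies in the polytope, and writing it as a convex combination of vertices defines $\xi$. A nonempty fibre has at least $\max\{1,\lfloor\gamma n\rfloor\}\ge\gamma n/2$ elements.
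\end{proof}

For $G\colon\mathbb Z\to[0,\infty)$ and $t\in[-1,1]$ put
\[ B_k[G](t)=\E\,G(Z_1+\dots+Z_k), \]
where $Z_1,\dots,Z_k$ are independent signs with mean $t/4$. The next lemma is the only place where the upper bounds use the regularity of $f$.

\begin{lem}\label{l:sample}
Let $k$ be a positive integer with $\eta\le4^{-k}/2$. Then for every $\phi\in\cK$ and every $G\colon\mathbb Z\to[0,\infty)$,
\[ \int B_k[G](\phi)\,w\,d\mu\le C\Big(\int B_k[G^q](\phi)\,d\mu\Big)^{1/q}. \]
\end{lem}

\begin{proof}
Write $\phi=\E(u\otimes v)$ for a random pair of $[-1,1]$-valued functions, and take independent copies $(u_j,v_j)$, $j\in[k]$. Condition on them. For $x\in[n_1]$ let $\pi_x$ be the law of $k$ independent signs with means $u_j(x)/2$. It gives mass at least $4^{-k}$ to each point of $\{-1,1\}^k$, so Lemma \ref{l:round} provides a random map $\xi\colon[n_1]\to\{-1,1\}^k$. Construct $\zeta\colon[n_2]\to\{-1,1\}^k$ from the $v_j$ in the same way, conditionally independently of $\xi$.

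The nonempty fibres of $\xi$ and $\zeta$ form a grid $\cQ$ with $\iota(\cQ)\ge\eta$. The function $H(x,y)=G(\sum_j\xi_j(x)\zeta_j(y))$ is constant on its members. By H\"older's inequality,
\begin{equation}\label{e:H}
\int Hw\,d\mu=\int Hw_\cQ\,d\mu\le C\Big(\int H^q\,d\mu\Big)^{1/q}.
\end{equation}
For fixed $(x,y)$ the signs $\xi_j(x)\zeta_j(y)$ are conditionally independent with means $u_j(x)v_j(y)/4$. Unconditionally they are therefore independent with mean $\phi(x,y)/4$. Take expectations in \eqref{e:H} and use the concavity of $t^{1/q}$.
\end{proof}

Applying this to an exponential, we find that a member of $\cK$ which correlates with $w$ must have a large exponential moment. A related phenomenon, with products of $O(1/\ee)$ out of $O(1/\ee^2)$ test functions, occurs in Lee's approximation by Riesz products \cite{Lee}.

\begin{lem}\label{l:exp}
Let $0<\delta\le1$, and set
\[ \lambda=\frac{6L}\delta,\qquad k=\Big\lceil\frac{24L}\delta+\frac{144L}{p\,\delta^2}\Big\rceil. \]
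Assume that $\eta\le4^{-k}/2$. If $\phi\in\cK$ and $\int\phi w\,d\mu\ge\delta$, then $\int e^{\lambda\phi}\,d\mu\ge e^L$.
\end{lem}

\begin{proof}
Put $s=24\ln C/(k\delta)$. Since $\ln C\le L$ and $(q-1)\ln C=L/p$, we have
\[ s\le1,\qquad (q-1)s\le\delta/6,\qquad k\delta s=24\ln C. \]
Let $G(z)=e^{sz}$. Then $B_k[G](t)=\cosh^k s\,(1+\frac t4\tanh s)^k$ is convex and increasing on $[-1,1]$. Jensen's inequality, together with $\ln(1+z)\ge8z/9$ for $0\le z\le1/4$, gives
\[ \int B_k[G](\phi)\,w\,d\mu\ge\cosh^k s\,\Big(1+\frac{3\delta s}{16}\Big)^k\ge e^{k\delta s/6}\cosh^ks=C^4\cosh^ks. \]
Now let $\lambda'=\frac k4\tanh qs$. Then $B_k[G^q](t)\le e^{\lambda't}\cosh^k(qs)$, and by \eqref{e:cosh},
\[ \cosh^{k/q}(qs)\le e^{k\delta s/12}\cosh^ks=C^2\cosh^ks. \]
Hence Lemma \ref{l:sample} yields $C^4\le C^3(\int e^{\lambda'\phi}d\mu)^{1/q}$, that is, $\int e^{\lambda'\phi}d\mu\ge e^L$. Finally, $0<\lambda'\le kqs/4=\lambda$, and so $\int e^{\lambda\phi}d\mu\ge(\int e^{\lambda'\phi}d\mu)^{\lambda/\lambda'}\ge e^L$.
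\end{proof}

\section{Proof of Theorem \ref{t:main}}

The algorithm refines a grid in the usual way, paying no attention to the sizes of its classes, and removes the small classes at the end. Lemma \ref{l:exp} controls both stages.

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $w=f/\|f\|_{L_1}$, $\delta=a_0\ee/20$ and $\lambda=6L/\delta$. If $a$ is large enough, then $\eta\le\frac18e^{-a\kappa}$ implies the hypothesis of Lemma \ref{l:exp}.
\medskip

\noindent$\mathtt{InitialStep}$: Let $\cP_0$ be the trivial grid, and let $i=1$.
\medskip

\noindent$\mathtt{GeneralStep}$: Apply Proposition \ref{p:AN} to $w-w_{\cP_{i-1}}$, obtaining $A_i=S_i\times T_i$. If $|\int_{A_i}(w-w_{\cP_{i-1}})\,d\mu|<2\delta$, set $N=i-1$ and go to the $\mathtt{FinalStep}$. Otherwise split the row classes by $S_i$ and the column classes by $T_i$, call the new grid $\cP_i$, and repeat with $i+1$.
\medskip

\noindent$\mathtt{FinalStep}$: Fix a largest row class and a largest column class of $\cP_N$. For $\beta>0$ let $\cQ_\beta$ be obtained by joining to them, respectively, all row classes and all column classes of measure less than $\beta$. Among the grids $\cQ_\beta$ with
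\begin{equation}\label{e:merge}
\|w_{\cP_N}-w_{\cQ_\beta}\|_{L_1}\le\ee/2,
\end{equation}
return one for which $\iota(\cQ_\beta)$ is largest.
\medskip

Each refinement is strict, so $N<n_1+n_2$. There are at most $n_1+n_2+1$ distinct grids $\cQ_\beta$, and $\cP_N$ is one of them. This gives the stated running time. By construction,
\begin{equation}\label{e:loop}
\Big|\int_{A_i}(w-w_{\cP_{i-1}})\,d\mu\Big|\ge2\delta\ \ (i\in[N]),\qquad \cut{w-w_{\cP_N}}\le\frac\ee2.
\end{equation}
By \eqref{e:merge} and \eqref{e:loop} the output $\ee$-approximates $f$. The rest of the proof uses only \eqref{e:loop}.

We bound $N$ first. For $i\in[N]$ let
\[ d_i=\pm\big(\one_{A_i}-(\one_{A_i})_{\cP_{i-1}}\big), \]
where the sign is that of the integral in \eqref{e:loop}. Conditional expectation is self-adjoint, so $\int d_iw\,d\mu\ge2\delta$. With respect to $\mu$, the $d_i$ are martingale differences with mean zero and $|d_i|\le1$. Since $\cP_{i-1}$ is a grid, $(\one_{A_i})_{\cP_{i-1}}$ has the form $u\otimes v$ with $0\le u,v\le1$, and so $d_i/2\in\cK$. By \eqref{e:az}, for every $j\in[N]$ the function $\phi_j=\frac1{2j}\sum_{i\le j}d_i$ satisfies
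\begin{equation}\label{e:phi}
\phi_j\in\cK,\qquad\int\phi_jw\,d\mu\ge\delta,\qquad\int e^{s\phi_j}\,d\mu\le e^{s^2/(8j)}\quad(s\in\mathbb R).
\end{equation}
If $N\ge1$, then Lemma \ref{l:exp} applied to $\phi_N$ gives $L\le\lambda^2/(8N)$. Thus in all cases
\begin{equation}\label{e:N}
N\le5L/\delta^2,
\end{equation}
and the output has at most $4^N\le e^{a\tau}$ members.

It remains to bound the sides. Let $\beta=\frac\delta6e^{-\lambda}4^{-N}$, which is at least $a^{-1}\ee e^{-a\tau}$ for large $a$. There are at most $2^N$ classes on each side, so the largest ones have measure at least $2^{-N}$, and $\iota(\cQ_\beta)\ge\beta$. It suffices to verify \eqref{e:merge} for this $\beta$.

Let $S$ be the union of the row classes of measure less than $\beta$. Then $\mu_1(S)\le\frac\delta6e^{-\lambda}2^{-N}$. For $\phi=\one_{S\times[n_2]}\in\cK$ we have
\[ \int e^{\lambda\phi}\,d\mu\le1+\mu_1(S)\lambda e^\lambda\le1+L<e^L. \]
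By Lemma \ref{l:exp}, $\int_{S\times[n_2]}w\,d\mu<\delta$. The same holds for the union $T$ of the small column classes. Therefore $g=w_{\cP_N}$ has integral at most $2\delta$ over $E=(S\times[n_2])\cup([n_1]\times T)$.

For $R\in\cQ_\beta$ the set $R\setminus E$ is a member of $\cP_N$, and $\mu(R)\le(1+\delta)^2\mu(R\setminus E)$. Let $g'$ be equal on all of $R$ to the value of $g$ on $R\setminus E$. Then $g'=g$ outside $E$ and $\int_Eg'\,d\mu\le3\delta$, so $\|g-g'\|_{L_1}\le5\delta$. As $g'$ is constant on the members of $\cQ_\beta$ and $w_{\cQ_\beta}=g_{\cQ_\beta}$, we conclude that
\[ \|g-w_{\cQ_\beta}\|_{L_1}\le2\|g-g'\|_{L_1}\le10\delta\le\ee/2. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{t:low}}

Both examples come from the noisy cube with $\theta$ of order $\ee$. The main task is to show that a partition into rectangles sees very little of $w_\theta$.

\subsection{Rectangles in the noisy cube}

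The proof of the next lemma adapts the tensorization used by Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS} for their symmetric strong data processing inequality. They obtained the analogue of Lemma \ref{l:part}(i) below for communication protocols. We need an estimate for a single rectangle, in the spirit of the inequality of Chakrabarti and Regev \cite{CR}, because it can be integrated to give $L_p$ bounds.

\begin{lem}\label{l:rect}
There is an absolute constant $K\ge1$ with the following property. Let $u,v\colon\Omega\to[0,1]$ be nonzero, and let $\psi(\theta)=\ln\int(u\otimes v)\,w_\theta\,d\mu$. Then for $0\le\theta\le1$,
\[ \psi(\theta)-\psi(0)\le\theta\psi'(\theta)-K\theta^2\psi(\theta). \]
\end{lem}

\begin{proof}
We begin with a single coordinate. Let $J(\theta,s,t)$ be the mutual information of two signs $x,y$ whose law is proportional to $e^{\theta xy+sx+ty}$. We allow $s$ or $t$ to be $\pm\infty$, meaning that the corresponding sign is constant. Put
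\[ J_\theta=J(\theta,0,0)=\theta\rho-\ln\cosh\theta,\qquad\rho=\tanh\theta. \]
We claim that for some absolute constant $K_1\ge1$ and all $0\le\theta\le1$,
\begin{equation}\label{e:one}
J(\theta,s,t)\ge J_\theta-K_1\theta^2\big(\min\{1,s^2\}+\min\{1,t^2\}\big).
\end{equation}
If $|s|\ge1$ or $|t|\ge1$, this follows from \eqref{e:J} and $J\ge0$. On $\mathbb R^3$ the function $J$ is smooth and nonnegative, and it vanishes when $\theta=0$. Hence $J/\theta^2$ extends to a smooth function. That function is invariant under $(s,t)\mapsto(-s,-t)$, so its gradient in $(s,t)$ vanishes at $s=t=0$. Taylor's theorem on $[0,1]\times[-1,1]^2$ now gives \eqref{e:one}.

Let $F=u\otimes v$, and let $(X,Y)$ have law $\pi=e^{-\psi(\theta)}Fw_\theta\,\mu$. Then $\psi'(\theta)=\E Z(X,Y)-d\rho$. The measure $\pi_0=e^{-\psi(0)}F\mu$ is a product, and so
\begin{equation}\label{e:Iup}
I(X;Y)\le D(\pi\|\pi_0)=dJ_\theta+\theta\psi'(\theta)-\psi(\theta)+\psi(0).
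\end{equation}
For a lower bound, let $W_i=(X_{<i},Y_{>i})$. By the chain rule,
\begin{equation}\label{e:Ilow}
I(X;Y)=\sum_iI(X_i;Y\mid X_{<i})\ge\sum_iI(X_i;Y_i\mid W_i).
\end{equation}
Given $W_i=(x_{<i},y_{>i})$, the probability that $(X_i,Y_i)=(x_i,y_i)$ is proportional to
\[ e^{\theta x_iy_i}\Big(\sum_{x_{>i}}u(x)\,e^{\theta\langle x_{>i},y_{>i}\rangle}\Big)\Big(\sum_{y_{<i}}v(y)\,e^{\theta\langle x_{<i},y_{<i}\rangle}\Big). \]
The first sum does not involve $y_i$, and the second does not involve $x_i$. So this law is of the type considered in \eqref{e:one}, with parameters $s_i,t_i$ depending on $W_i$.

These parameters are small on average. Indeed,
\[ \E(X_i-\rho Y_i\mid W_i)=\E\big(\tanh(\theta Y_i+s_i)-\tanh(\theta Y_i)\mid W_i\big), \]
and the difference on the right has the sign of $s_i$ and modulus at least $\min\{1,|s_i|\}/\cosh^22$. Jensen's inequality, Pinsker's inequality and the chain rule in the order $Y,X_1,\dots,X_d$ give
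\begin{align*}
\frac1{\cosh^42}\sum_i\E\min\{1,s_i^2\}&\le\sum_i\E\Big[\big(\E(X_i\mid X_{<i},Y)-\rho Y_i\big)^2\Big]\\
&\le2D(\pi\|w_\theta\mu)\le-2\psi(\theta),
\end{align*}
where the last step uses $F\le1$. The order $X,Y_d,\dots,Y_1$ gives the same bound for the $t_i$. By \eqref{e:one} and \eqref{e:Ilow}, we obtain $I(X;Y)\ge dJ_\theta+K\theta^2\psi(\theta)$ with $K=4K_1\cosh^42$. Comparison with \eqref{e:Iup} finishes the proof.
\end{proof}

A \emph{blow-up} is a set $(\Omega\times[m])\times(\Omega\times[m])$. We regard functions on $\Omega\times\Omega$ as matrices on every blow-up by ignoring the coordinates in $[m]$.

\begin{lem}\label{l:part}
Let $0<\theta\le1/4$, and let $\cP$ be a partition of a blow-up. Then
\begin{itemize}
\item[(i)] $\Ent((w_\theta)_\cP)\le K\theta^2\ln|\cP|$, and
\item[(ii)] $q\ln\|(w_\theta)_\cP\|_{L_p}\le8K\min\{\theta,p\theta^2\}\ln(1/\iota(\cP))$ for $1<p\le\infty$.
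\end{itemize}
\end{lem}

\begin{proof}
For $R=S\times T\in\cP$ put $\psi_R(t)=\ln\int_Rw_t\,d\mu$. Lemma \ref{l:rect} applies to $\psi_R$, with $u(x)$ the proportion of $\{x\}\times[m]$ lying in $S$, and $v$ defined likewise from $T$. Since $\sum_Re^{\psi_R(t)}=1$ for all $t$, we have $\sum_Re^{\psi_R}\psi_R'=0$. Therefore
\[ \Ent((w_\theta)_\cP)=\sum_Re^{\psi_R(\theta)}\big(\psi_R(\theta)-\psi_R(0)\big)\le-K\theta^2\sum_Re^{\psi_R(\theta)}\psi_R(\theta), \]
and the right side is at most $K\theta^2\ln|\cP|$. This proves (i).

For (ii) let $\ell=\ln(1/\iota(\cP))$, so that $\psi_R(0)\ge-2\ell$. We consider two cases.
\smallskip

\noindent\textsc{Case 1:} $p\theta>1/2$. Here $q<2$. The upper bound in \eqref{e:hyp} gives $\psi_R(\theta)-\psi_R(0)\le2\theta\ell$. Thus $q\ln\|(w_\theta)_\cP\|_{L_\infty}\le4\theta\ell\le8\min\{\theta,p\theta^2\}\ell$.
\smallskip

\noindent\textsc{Case 2:} $p\theta\le1/2$. For $0<t\le1/2$ the lower bound in \eqref{e:hyp} gives $\psi_R(t)\ge-4\ell$. Hence, by Lemma \ref{l:rect},
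\[ \frac d{dt}\,\frac{\psi_R(t)-\psi_R(0)}t\ge K\psi_R(t)\ge-4K\ell. \]
Integrate from $\theta$ to $p\theta$ and multiply by $p\theta$ to get
\[ \psi_R(0)+p\big(\psi_R(\theta)-\psi_R(0)\big)\le\psi_R(p\theta)+4Kp(p-1)\theta^2\ell. \]
Exponentiating and summing over $R$, we find $\ln\|(w_\theta)_\cP\|_{L_p}\le4K(p-1)\theta^2\ell$. As $q(p-1)=p$, this proves (ii).
\end{proof}

\subsection{The examples}

We pass to $\{0,1\}$ matrices by sampling.

\begin{lem}\label{l:real}
Let $w$ be a probability density on $\Omega\times\Omega$, let $0<\alpha<1$ satisfy $\alpha w\le1$, and let $\Delta>0$. There is a $\{0,1\}$ matrix $f$ on a blow-up with
\[ \big\|f/\|f\|_{L_1}-w\big\|_\square\le\Delta, \]
and its density can be placed in either of the intervals $[\alpha/2,\alpha]$ and $[\alpha,1]$. Moreover, for every partition $\cP$,
\begin{itemize}
\item[(i)] $\|f_\cP\|_{L_p}/\|f\|_{L_1}\le\|w_\cP\|_{L_p}+\Delta\,\iota(\cP)^{-2}$, and
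\item[(ii)] if $\cP$ $\ee$-approximates $f$, then $\cut{w-w_\cP}\le\ee+(|\cP|+1)\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n=m2^d$ and choose independent entries with means $\alpha w$. By Hoeffding's inequality and a union bound over at most $4^n$ rectangles, some outcome has $\cut{f-\alpha w}=O(n^{-1/2})$. Changing $O(n^{3/2})$ entries puts the density on the desired side of $\alpha$. Now take $m$ large. Parts (i) and (ii) follow from the inequalities $\|h_\cP\|_{L_\infty}\le\iota(\cP)^{-2}\cut h$ and $\|h_\cP\|_{L_1}\le|\cP|\cut h$, which hold for every $h$.
\end{proof}

From now on $\theta=32\ee\le1/4$, so that $24\ee\le\rho\le32\ee$. A function $x_iy_j$ is a signed sum of four indicators of rectangles. Thus
\begin{equation}\label{e:test}
\cut h\le2\ee\ \Longrightarrow\ \Big|\int h\,x_iy_j\,d\mu\Big|\le8\ee\ \text{ and }\ \Big|\int hZ\,d\mu\Big|\le\frac{\theta d}4.
\end{equation}
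Also, \eqref{e:DV} applied to $\theta Z/3$ shows that for a probability density $g$,
\begin{equation}\label{e:entlow}
\int gZ\,d\mu\ge\frac{\theta d}3\ \Longrightarrow\ \Ent(g)\ge\frac{\theta^2d}{18}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:low}(a)]
Take $d>11^M$. We have $\kappa\le2L/\min\{\ee,p\ee^2\}$. So if $c$ is small and $\iota(\cP)\ge\eta\ge e^{-c\kappa}$, then Lemma \ref{l:part}(ii) gives $\|(w_\theta)_\cP\|_{L_p}\le e^{L/(2q)}=\sqrt C$. Apply Lemma \ref{l:real} to $w_\theta$, with any admissible $\alpha$ and with $\Delta=\min\{\ee,\eta^2(C-\sqrt C)\}$. The resulting matrix $f$ is $(C,\eta,p)$-regular.

If the assertion failed, there would be a matrix $g$ of rank at most $M$ with $\cut{g-w_\theta}\le2\ee$. The $d\times d$ matrix $\Gamma_{ij}=\int g\,x_iy_j\,d\mu$ also has rank at most $M$. By \eqref{e:test}, it differs from $\rho$ times the identity by at most $8\ee$ in each entry. In the maximum norm, its rows thus have length at most $40\ee$ and mutual distances at least $8\ee$. Comparing volumes of balls of radii $4\ee$ and $44\ee$ in the row space gives $d\le11^M$, a contradiction.
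\end{proof}

Theorem \ref{t:low}(b) follows from the next proposition, with $\alpha=e^{-L}$ and density in $[\alpha,1]$.

\begin{prop}\label{p:size}
There is an absolute constant $c_1>0$ such that for all $0<\ee\le c_1$ and $0<\alpha\le1/2$, some $\{0,1\}$ matrix is $\ee$-approximated by no partition with fewer than $\alpha^{-c_1/\ee^2}$ members. Its density can be placed in either of the intervals $[\alpha/2,\alpha]$ and $[\alpha,1]$.
\end{prop}

\begin{proof}
Let $\Lambda=\ln(1/\alpha)>1/2$. Fix an absolute constant $0<\gamma\le1/4$ with $e^{-1/(64\gamma)}\le2^{-10}\gamma$. We may assume that $\theta^2\le\gamma/2$. Set $d=\lfloor\gamma\Lambda/\theta^2\rfloor$ and $V=\theta^2d$. Then
\[ \gamma/4\le\gamma\Lambda/2\le V\le\gamma\Lambda. \]
We truncate $w_\theta$ to the set $E=\{\theta Z\le\Lambda/2\}$. Under $w_\theta\,d\mu$, the function $Z$ is a sum of $d$ independent signs, and the mean of $\theta Z$ is at most $\Lambda/4$. By Hoeffding's inequality,
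\[ \zeta:=\int_{E^c}w_\theta\,d\mu\le e^{-\Lambda^2/(32V)}\le e^{-1/(64\gamma)}\le\min\Big\{\frac14,\frac V{256}\Big\}. \]
Let $w=w_\theta\one_E/(1-\zeta)$. Then $w\le\frac43e^{\Lambda/2}\le1/\alpha$. By the Cauchy--Schwarz inequality,
\[ \int wZ\,d\mu=\rho d-\frac1{1-\zeta}\int_{E^c}(Z-\rho d)\,w_\theta\,d\mu\ge\frac{3\theta d}4-\frac43\sqrt{\zeta d}\ge\frac{2\theta d}3. \]

Suppose that a partition $\cP$ of a blow-up satisfies $\cut{w-w_\cP}\le2\ee$. By \eqref{e:test} and \eqref{e:entlow}, $\Ent(w_\cP)\ge V/18$. Let $h=(w_\theta)_\cP$ and $H=\Ent(h)$. Using $h\ln(1/h)\le1-h$ and Pinsker's inequality, we get
\[ \int h\,(\ln h)_+\,d\mu\le H+\int(1-h)_+\,d\mu\le H+\sqrt H. \]
Since $w_\cP\le h/(1-\zeta)$, it follows that
\[ \frac V{18}\le\Ent(w_\cP)\le\int w_\cP\ln h\,d\mu+2\zeta\le\frac43\big(H+\sqrt H\big)+\frac V{128}. \]
So $H+\sqrt H\ge V/30$, and $H\ge\min\{V/60,(V/60)^2\}\ge\gamma V/14400$. By Lemma \ref{l:part}(i),
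\[ \ln|\cP|\ge\frac{\gamma d}{14400K}\ge\frac{c_1\Lambda}{\ee^2} \]
for a suitable absolute constant $c_1$. To conclude, apply Lemma \ref{l:real} to $w$ with $\Delta=\ee/(1+\alpha^{-c_1/\ee^2})$, and use part (ii) of that lemma.
\end{proof}

\section{Proof of Theorem \ref{t:small}}

For the upper bound we replace the exponential in Lemma \ref{l:sample} by a truncated linear function. The lower bound comes from the examples of Section 5.

\begin{proof}[Proof of the upper bound]
Since $\ee\le L$, we have $\kappa\le\tau_0$, so Theorem \ref{t:main} applies if $a'\ge a$. If $p\le2$, then $\tau\le2\tau_0$, and $a'\ge2a$ suffices. Assume that $p>2$, and keep the notation of Section 4. Put
\[ t=\frac{9L}\delta,\qquad k_0=36t^2\Big(\frac1{pL}+\ln\frac eL\Big),\qquad k=\lceil k_0\rceil. \]
The number $k_0$ is an absolute multiple of $\tau_0$. Thus $\eta\le4^{-k}/2$ for large $a'$, and it is enough to show that $N<k$.

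Suppose that $N\ge k$, and let $\phi=\phi_k$ be as in \eqref{e:phi}. Choose $(x,y)$ uniformly, then choose $k$ independent signs $Z_j$ with mean $\phi(x,y)/4$, and set $U=\frac4k\sum_jZ_j$. By \eqref{e:az} and \eqref{e:phi}, $\E e^{sU}\le e^{9s^2/k}$ for all real $s$. In particular, $\E U=0$ and $\E U^2\le18/k$. Lemma \ref{l:sample} with $G(z)=(1+4tz/k)_+$ gives
\begin{equation}\label{e:lin}
1+9L=1+t\delta\le C\big(\E(1+tU)_+^q\big)^{1/q}.
\end{equation}
Let $b=2\ln(e/L)$. As $1\le q<2$, for every real $z$ we have
\[ (1+z)_+^q\le1+qz+(q-1)z^2+e^{-b(1+z)}. \]
For $z\ge-1$ this follows from $(1+z)^{q-1}\le1+(q-1)z$. For $z<-1$ the quadratic polynomial on the right is at least $1+z$, and the exponential is at least $|1+z|$. Taking expectations, and using $q-1\le2/p$ and the choice of $k$, we get
\[ \E(1+tU)_+^q\le1+\frac{36t^2}{pk}+e^{-b+9b^2t^2/k}\le1+L+e^{-b/2}\le1+2L. \]
Since $C\le e^L\le1+2L$, the right side of \eqref{e:lin} is at most $(1+2L)^2\le1+8L$. This is a contradiction.
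\end{proof}

\begin{proof}[Proof of the lower bound]
Assume first that $L/p\ge L^2\ln(e/L)$. Let $\theta=32\ee$ and $d=\lfloor L/(p\theta^2)\rfloor$. If $c'$ is small, then $d\ge1$, and so $d$ is of order $\tau_0$. By \eqref{e:cosh},
\[ \|w_\theta\|_{L_p}=\Big(\frac{(\cosh p\theta)^{1/p}}{\cosh\theta}\Big)^d\le e^{(p-1)\theta^2d/2}\le\sqrt C. \]
If $\cut{w_\theta-(w_\theta)_\cP}\le2\ee$, then \eqref{e:test}, \eqref{e:entlow} and Lemma \ref{l:part}(i) give $\ln|\cP|\ge d/(18K)$. Lemma \ref{l:real}, with a sufficiently small $\Delta$, supplies the required matrix.

Now assume that $L/p<L^2\ln(e/L)$. Let $\alpha=1-e^{-L}$, so that $L/2\le\alpha\le\min\{L,1/2\}$ and $\ln(1/\alpha)\ge\frac13\ln(e/L)$. Apply Proposition \ref{p:size} with $\ee'=4\ee/L$ to get a matrix $f'$ with density in $[\alpha/2,\alpha]$. Then $f=1-f'$ has density at least $e^{-L}$, and hence it is $(C,\eta,p)$-regular. If $\cP$ $\ee$-approximates $f$, then
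\[ \cut{f'-f'_\cP}=\cut{f-f_\cP}\le\ee\le\ee'\cut{f'}. \]
Therefore $\ln|\cP|\ge c_1L^2\ln(e/L)/(48\ee^2)\ge c'\tau_0$.
\end{proof}

\section{Applications}

\subsection{An algorithm which samples the matrix}

The analysis in Section 4 never requires the densities of $f$ on the individual rectangles. As a result, the grid can be found in time nearly linear in the length of its description.

\begin{thm}\label{t:fast}
There exist a randomized algorithm and a polynomial $\Pi_1$ with the following property. Assume the hypotheses of Theorem \ref{t:main}, and let $n=n_1+n_2$. Given $\ee$, $L$ and an array listing the ones of $f$, the algorithm returns, with probability at least $2/3$, the row and column classes of a grid as in Theorem \ref{t:main}. It uses $n\cdot\Pi_1(L+\ee^{-1}+\ln n)$ arithmetic operations and array accesses.
\end{thm}

\begin{proof}
We first recall a fast form of Proposition \ref{p:AN}. Let $B$ be an integer $n_1\times n_2$ matrix with $\sum|B(x,y)|\le2m$, where $m\ge n$, and let $0<\gamma<1/2$. Write $B(A)$ for the sum of the entries in a rectangle $A$. Let $\sigma$ be the maximum of $\sum B(x,y)\langle u_x,v_y\rangle$ over vectors in the unit ball of a Hilbert space, so that $\sigma\ge\max_A|B(A)|$. Let $Q$ stand for factors of the form $(\gamma^{-1}\ln m)^{O(1)}$.

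By a theorem of Lee and Padmanabhan \cite[Theorem 2]{LP}, which builds on \cite{AK}, one can find with high probability, in time $mQ$, a feasible Gram matrix of value at least $\sigma-\gamma m$. It is given as $De^YD$, where $D$ is diagonal and $Y$ is symmetric with $O(m)$ nonzero entries. By their construction \cite[Algorithm 1]{LP}, $\|Y\|\le Q$ and $\|D\|\le m^{O(1)}$, once the zero rows and columns of $B$ are discarded. So the Taylor series of $e^{Y/2}$ lets us sample a centred Gaussian vector $(g_x,g'_y)$ with this covariance in time $mQ$, up to an error which is an arbitrarily small constant multiple of $\gamma$.

We round as in \cite{AN}. Truncating a coordinate $g$ to $[-2,2]$ changes it by at most $g^2/8$, hence by less than $1/4$ in $L_2$. For the truncated vector, $\sum B(x,y)g_xg'_y$ therefore has expectation at least $\sigma/2-\gamma m$, and its modulus is at most $8m$. With probability at least $1/2$, the best of $O(1/\gamma)$ samples has value at least $\sigma/2-2\gamma m$. Halve its coordinates, and replace them by signs, one side at a time, without decreasing the value. One of the four resulting rectangles $A$ satisfies
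\begin{equation}\label{e:fast}
|B(A)|\ge\tfrac1{32}\max_{A'}|B(A')|-\gamma m.
\end{equation}
Taking the best of $O(\ln n)$ runs makes the failure probability at most $1/(6n)$.

We now implement the $\mathtt{GeneralStep}$ for the current grid $\cP$. Let $\gamma=a_0\ee/16$. A uniformly random one of $f$ has law $w\,d\mu$. Replacing each of its two coordinates by a uniform member of the same class gives a point with law $w_\cP\,d\mu$. Draw $m$ points from each law, where $m$ is a large multiple of $n/\gamma^2$, and let $B$ be the difference of the two matrices of counts. By Hoeffding's inequality and a union bound, with probability at least $1-1/(6n)$,
\[ \Big|\frac{B(A')}m-\int_{A'}(w-w_\cP)\,d\mu\Big|\le\gamma\quad\text{for every rectangle }A'. \]
Find $A$ as in \eqref{e:fast}. If $|B(A)|\le a_0\ee m/4$, then $\cut{w-w_\cP}\le\ee/2$, and we stop. Otherwise $|\int_A(w-w_\cP)\,d\mu|\ge2\delta$, and we refine by $A$.

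With probability at least $2/3$ no step fails. In that event \eqref{e:loop} holds, and so does \eqref{e:N}; the algorithm aborts if \eqref{e:N} is violated. Finally we return $\cQ_\beta$ for $\beta=\frac\delta6e^{-\lambda}4^{-N}$. This takes $O(n)$ operations, and it was shown in Section 4 that $\cQ_\beta$ has the required properties.
\end{proof}

\subsection{MAX-CSP instances}

Fix $r\ge2$. As in \cite{CCF,KB}, we represent an $r$-CSP instance on $n$ Boolean variables by tensors $F_\psi\colon[n]^r\to\{0,1\}$, supported on tuples with distinct entries and indexed by the nonzero maps $\psi\colon\{0,1\}^r\to\{0,1\}$. The value of an assignment $z\in\{0,1\}^n$ is
\begin{equation}\label{e:val}
\sum_\psi\sum_{i_1,\dots,i_r}F_\psi(i_1,\dots,i_r)\,\psi(z_{i_1},\dots,z_{i_r}),
\end{equation}
and $\mathrm{OPT}$ is the largest value. The instance is \emph{$(C,\eta,p)$-regular} if every nonzero $F_\psi$ is so, when viewed as an $n^{\lfloor r/2\rfloor}\times n^{\lceil r/2\rceil}$ matrix. The next result enlarges the class of instances covered by \cite[Theorem 5.4]{KB}. We make no attempt to optimize its running time.

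\begin{thm}
For every $r\ge2$ there is $a_r>0$ with the following property. Fix $0<\ee<1/2$, $C>1$ and $1<p\le\infty$, and let $\eta\le\frac18e^{-a_r\kappa}$. Then for $(C,\eta,p)$-regular $r$-CSP instances, an assignment of value at least $(1-\ee)\mathrm{OPT}$ can be found in polynomial time.
\end{thm}

\begin{proof}
Let $m$ be the total number of ones in the tensors. A random assignment shows that $\mathrm{OPT}\ge2^{-r}m$. Apply Theorem \ref{t:main}, with error $4^{-r-1}\ee$, to each nonzero $F_\psi$, and replace $F_\psi$ by its conditional expectation. For fixed $z$ and $\psi$, the inner sum in \eqref{e:val} is a sum of $F_\psi$ over at most $2^r$ rectangles. So every value changes by at most $\ee\,\mathrm{OPT}/4$.

By the bound on $\iota(\cP)$, the new tensors have entries $O(m/n^r)$, with a constant depending only on $r,\ee,C,p$. After multiplication by $n^r/m$, the new objective is thus a polynomial of degree at most $r$ whose monomials of degree $j$ have coefficients $O(n^{r-j})$. Arora, Karger and Karpinski \cite{AKK} showed that, for each fixed $\gamma>0$, such a polynomial can be maximized over $\{0,1\}^n$ with additive error $\gamma n^r$ in polynomial time. The choice $\gamma=2^{-r-1}\ee$ completes the proof.
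\end{proof}

\end{document}
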